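\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\ini}{\sqsubseteq}
\newcommand{\upto}{\mathop{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\fseq}{2^{\circ\eta}}

\title{True stages via a cumulative jump hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montalb\'an's version of Ash's metatheorem,
including the construction of the transfinite true stages on which it rests.
The true stages come from a three-clause recursion with no separate limit
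case. As an application, we recover the theorem on trees of structures.
\end{abstract}

\maketitle

\section{Introduction}

Ash's metatheorem \cite{Ash86,AK00} reduces a priority construction of
transfinite height to a condition on finite configurations. Montalb\'an
\cite{Mon14} strengthened it, and restated it in terms of computable relations
$s\leq_\xi t$, read ``stage $s$ appears $\xi$-true at stage $t$.'' Once these
relations are available, the metatheorem follows quickly. Nearly all the work
lies in building them, and the trouble is at the limit ordinals. There
$\leq_\lambda$ has to be the intersection of the earlier relations, it has to
retain an infinite chain, and this chain has to compute a
$\Delta^0_{\lambda+1}$-complete set, one jump beyond the join of the earlier
levels.

The construction in \cite[Sections 6 and 7]{Mon14} starts from the
$\omega^\alpha$-jump operators of Marcone and Montalb\'an \cite{MM11},
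composes them along a special normal form for ordinals, and then repairs the
resulting relations, which are not continuous. Greenberg and Turetsky
\cite{GT22} found a more direct construction, in which the relations and the
guesses at the jumps are defined simultaneously. Theirs is the work closest to
ours. It is developed further by Day, Greenberg, Harrison-Trainor and Turetsky
\cite[Section 7]{DGHT22}, \cite{DGHT24}. It uses Dekker's non-deficiency
stages \cite{Dek54} at successors. At limits it uses a diagonal intersection,
and \cite[Section 2]{DGHT24} singles out this step as the hardest. As
explained there, a further modification is needed to reach
$\Delta^0_{\xi+1}$, rather than $\Delta^0_\xi$, at the infinite levels. For a
textbook treatment of true stages see \cite{Mon25}. There is also a game
metatheorem \cite{MonGame}, which is easier to apply but is restricted to
building presentations of structures.

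We show that the limit levels need no construction of their own. We iterate
the jump on \emph{partial} oracles: a computation at level $\xi$ may ask about
the levels below $\xi$, and diverges if it asks about any other. The iterated
jumps $H^\xi$ then increase with $\xi$, and at a limit the set
$H^\lambda=\bigcup_{\xi<\lambda}H^\xi$ is already
$\Delta^0_{\lambda+1}$-complete. So continuity and the extra jump are no
longer in conflict. Moreover, each number enters the hierarchy at most once.
The whole hierarchy thus behaves like a single enumeration, and one
non-deficiency argument yields stages that are correct at all levels together.
The construction is Definition~\ref{def:main}, and its verification is
Lemmas~\ref{le:basic} and \ref{le:sandwich}--\ref{le:true}. These use no
fundamental sequences, normal forms or diagonal intersections, and the
relations need no repair.

The cumulative hierarchy, and the argument that treats all its levels at once,
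are what we add. The idea of a simultaneous definition is from \cite{GT22},
and the way we pick a true stage is Dekker's. The deductions in
Sections~\ref{se:systems} and~\ref{se:app} are Montalb\'an's, in condensed
form. We include them so that the metatheorem
\cite[Theorems 3.2 and 4.2]{Mon14} and its application
\cite[Theorem 5.3]{Mon14} are proved in full. We assume only the basic facts
about the hyperarithmetic hierarchy and, for the application, about
back-and-forth relations.

\section{$\eta$-systems}\label{se:systems}

Fix a computable ordinal $\eta$, with a computable presentation of the
ordinals up to $\eta+1$ in which the successor function is computable. We
write $\code\xi$ for the number representing $\xi$, and assume $\code0=0$.
As in \cite{Mon14}, \emph{$\Delta^0_\alpha$-complete} means Turing equivalent
to $0^{(\alpha-1)}$ if $\alpha$ is finite, and to $0^{(\alpha)}$ if $\alpha$
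is infinite. The $\Sigma^0_\alpha$ sets are those c.e.\ in such an oracle.
We identify sets with their characteristic sequences, and use $\ini$ for
``is an initial segment of'' and $\subseteq$ for inclusion.

\subsection{Apparent true stages}

\begin{definition}
A \emph{belief system} is a sequence $(\leq_\xi)_{\xi\leq\eta}$ of relations
on $\omega$ with the following properties.
\begin{itemize}
\item[(B0)] $\leq_0$ is the usual order.
\item[(B1)] The relation $s\leq_\xi t$ is computable in $s$, $t$ and $\xi$.
\item[(B2)] Each $\leq_\xi$ is reflexive and transitive.
\item[(B3)] (Nesting.) If $\gamma\leq\xi$, then $s\leq_\xi t$ implies
$s\leq_\gamma t$.
\item[(B4)] (Continuity.) If $\lambda$ is a limit and $s\leq_\xi t$ for all
$\xi<\lambda$, then $s\leq_\lambda t$.
\item[($\clubsuit$)] If $r<s<t$, $r\leq_{\xi+1}t$ and $s\leq_\xi t$, then
$r\leq_{\xi+1}s$.
\end{itemize}
\end{definition}

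\begin{obs}\label{ob:tree}
If $r\leq s\leq_\xi t$ and $r\leq_\xi t$, then $r\leq_\xi s$. Indeed, we may
assume $r<s<t$. Then ($\clubsuit$) gives $r\leq_{\gamma+1}s$ for every
$\gamma<\xi$, which suffices by (B0), (B3) and (B4).
\end{obs}

The next theorem is the substantial half of the metatheorem. We prove it in
Sections~\ref{se:jumps} and~\ref{se:belief}, which can be read at this point.

\begin{theorem}\label{thm:stages}
There are a belief system $(\leq_\xi)_{\xi\leq\eta}$, uniformly
$\Delta^0_{\xi+1}$-complete functions $\nabla^{\xi+1}$, and a computable
family of finite strings $\nabla^{\xi+1}_s$, for $\xi\leq\eta$ and
$s\in\omega$, such that:
\begin{itemize}
\item[(B5)] If $s\leq_\xi t$, then $\nabla^{\xi+1}_s\ini\nabla^{\xi+1}_t$.
\item[(B6)] There are stages $t_0<_\eta t_1<_\eta\cdots$ such that
$\bigcup_i\nabla^{\xi+1}_{t_i}=\nabla^{\xi+1}$ for all $\xi\leq\eta$.
\end{itemize}
\end{theorem}

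The strings in \cite{Mon14} also satisfy three conditions called (N1)--(N3).
We will not need them, but we show in Section~\ref{se:recode} that they can
be had by recoding.

\subsection{The system}

The following notions, from \cite{Mon14}, are relative to a given belief
system.

\begin{definition}
An \emph{$\eta$-system} is a triple $(L,P_0,(\leq^L_\xi)_{\xi\leq\eta})$,
where $L\subseteq\omega$ is a computable set of \emph{states}, $P_0$ is a
nonempty computable subtree of $L^{<\omega}$, and the $\leq^L_\xi$ are nested,
uniformly c.e.\ pre-orderings of $L$. A \emph{$0$-run} is a node or an
infinite path $\langle\ell_0,\ell_1,\dots\rangle$ of $P_0$ such that
\[
s\leq_\xi t\ \Longrightarrow\ \ell_s\leq^L_\xi\ell_t
\]
for all $\xi\leq\eta$ and all $s,t$ below its length.
\end{definition}

In applications, $P_0$ makes $\ell_s$ act on the guesses of stage $s$, and
each state $\ell$ enumerates a part $E(\ell)$ of the object being built, with
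$E$ increasing along $\leq^L_0$. For a computable infinite $0$-run, the set
$\bigcup_sE(\ell_s)$ is c.e. It equals $\bigcup_iE(\ell_{t_i})$, so it is
determined by states that acted on correct guesses.

\begin{definition}
An $\eta$-system has the \emph{weak extendibility condition} if the following
holds. Let $p=\langle\ell_0,\dots,\ell_{s-1}\rangle$ be a $0$-run, and let
$s_k<\dots<s_0<s$ and $\xi_0<\dots<\xi_k\leq\eta$ satisfy
\begin{itemize}
\item[(E1)] $s_i\leq_{\xi_i}s$ for $i\leq k$, and
\item[(E2)] $\ell_{s_{i+1}}\leq^L_{\xi_i+1}\ell_{s_i}$ for $i<k$.
\end{itemize}
Then some $\ell\in L$ has $p\concat\ell\in P_0$ and
$\ell_{s_i}\leq^L_{\xi_i}\ell$ for all $i\leq k$. (For $s=0$ the lists are
empty, and the condition asks for a node of $P_0$ of length one.)
\end{definition}

Omitting (E1) gives the \emph{extendibility condition}, which implies the weak
one.

\subsection{The metatheorem}

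\begin{theorem}[Montalb\'an]\label{thm:meta}
Over any belief system, every $\eta$-system with the weak extendibility
condition has a computable infinite $0$-run. The run can be found uniformly
in the two systems.
\end{theorem}

\begin{proof}
We show how to extend a $0$-run $p=\langle\ell_0,\dots,\ell_{s-1}\rangle$.
For $t<s$, let $d(t)$ be the largest $\xi\leq\eta$ with $t\leq_\xi s$, which
exists by (B0), (B3) and (B4). It is computable, being either $\eta$ or the
unique $\xi$ with $t\leq_\xi s$ and $t\not\leq_{\xi+1}s$. The sequence
$p\concat\ell$ is a $0$-run exactly when it lies in $P_0$ and
$\ell_t\leq^L_{d(t)}\ell$ for all $t<s$. This is a c.e.\ condition on $\ell$,
so it is enough to show that such an $\ell$ exists. For $s=0$ this is given.

For $s>0$, let $s_0>\dots>s_k$ list those $t<s$ such that $d(t)>d(u)$ whenever
$t<u<s$, and put $\xi_i=d(s_i)$. Then $\xi_0<\dots<\xi_k$ and (E1) holds. By
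($\clubsuit$) we have $s_{i+1}\leq_{\xi_i+1}s_i$, and (E2) follows because $p$
is a $0$-run. Let $\ell$ be given by weak extendibility. For any $t<s$, the
largest $u<s$ with $d(u)\geq d(t)$ is one of the $s_i$.
Observation~\ref{ob:tree} gives $t\leq_{d(t)}s_i$, and hence
$\ell_t\leq^L_{d(t)}\ell_{s_i}\leq^L_{d(t)}\ell$.
\end{proof}

\section{An application}\label{se:app}

We use the back-and-forth relations $(\A,\bar a)\leq_\xi(\B,\bar b)$ of
\cite[Chapter 15]{AK00}, where $|\bar a|\leq|\bar b|$ and the extra entries
of $\bar b$ are ignored. They are nested pre-orderings, and they all hold when
$\A=\B$ and $\bar a\ini\bar b$. The relation $\leq_0$ says that the tuples
agree on the atomic formulas whose G\"odel numbers and variable indices are
below $|\bar a|$. Finally,
\begin{equation}\label{eq:bf}
(\A,\bar a)\leq_{\xi+1}(\B,\bar b)\ \Longrightarrow\
(\B,\bar b)\leq_\xi(\A,\bar c)\text{ for some }\bar c\sqsupseteq\bar a .
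\end{equation}

\begin{definition}
Let $\fseq$ be the set of $\sigma\in2^\eta$ of finite support. A family of
structures $\{\A_\sigma:\sigma\in\fseq\}$ is an \emph{$\eta$-tree} if
$\A_\sigma\geq_{\xi+1}\A_\tau$ whenever $\xi<\eta$,
$\sigma\upto\xi=\tau\upto\xi$ and $\sigma(\xi)\leq\tau(\xi)$. It is
\emph{$\eta$-friendly} if the relation
$(\A_\sigma,\bar a)\leq_\xi(\A_\tau,\bar b)$, for $\xi<\eta$, is c.e.\ as a
relation of all five arguments.
\end{definition}

The following theorem extends Ash and Knight's theorem on pairs of structures
\cite{AK90}.

\begin{theorem}[Montalb\'an]\label{thm:app}
Let $\{\A_\sigma:\sigma\in\fseq\}$ be a computable $\eta$-friendly
$\eta$-tree. Suppose that $\sigma_n\in\fseq$ for $n\in\omega$, and that
``$\sigma_n(\xi)=1$'' is $\Sigma^0_{\xi+1}$ uniformly in $n$ and $\xi$. Then
there are uniformly computable structures $\Cc_n\cong\A_{\sigma_n}$.
\end{theorem}

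\begin{proof}
We work uniformly in $n$ and write $\sigma=\sigma_n$. Take the objects given
by Theorem~\ref{thm:stages}, and a c.e.\ operator $W$ such that
$\sigma(\xi)=1$ if and only if $\xi\in W^{\nabla^{\xi+1}}$. Define
$\tau_s\in\fseq$ by letting $\tau_s(\xi)=1$ when $\code\xi<s$ and $W$
enumerates $\xi$ within $s$ steps from the oracle $\nabla^{\xi+1}_s$. By (B5),
$s\leq_\xi t$ implies $\tau_s(\xi)\leq\tau_t(\xi)$ for $\xi<\eta$. By (B6),
and since $\sigma$ has finite support, $\tau_{t_i}=\sigma$ for all large $i$.
Put
\[
s\preccurlyeq_\xi t\iff
s\leq_\xi t\ \text{ and }\ \tau_s\upto\xi=\tau_t\upto\xi .
\]
These relations inherit (B0)--(B4). For ($\clubsuit$), suppose that $r<s<t$,
$r\preccurlyeq_{\xi+1}t$ and $s\preccurlyeq_\xi t$. Then $r\leq_{\xi+1}s$, the
sequences $\tau_r,\tau_s,\tau_t$ agree below $\xi$, and
$\tau_r(\xi)\leq\tau_s(\xi)\leq\tau_t(\xi)=\tau_r(\xi)$. So
$r\preccurlyeq_{\xi+1}s$. We work over the belief system
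$(\preccurlyeq_\xi)_{\xi\leq\eta}$.

The states are the pairs $(\tau,\bar a)$ with $\bar a$ a tuple from $\A_\tau$.
For $\xi<\eta$, let $\leq^L_\xi$ be the $\xi$-th back-and-forth relation. Let
$(\tau,\bar a)\leq^L_\eta(\rho,\bar b)$ mean that $\tau=\rho$ and
$\bar a\ini\bar b$. The tree $P_0$ requires the state at stage $s$ to have the
form $(\tau_s,\bar a_s)$, where $\bar a_s$ has length at least $s$ and
contains every element of $\A_{\tau_s}$ that is less than $s$.

We check weak extendibility, the case $s=0$ being trivial. Let
$m_0=\ell_{s_0}$. Given a state $m_i\geq^L_\eta\ell_{s_i}$ with $i<k$, (E2)
yields $\ell_{s_{i+1}}\leq^L_{\xi_i+1}m_i$. By \eqref{eq:bf} there is
$m_{i+1}\geq^L_\eta\ell_{s_{i+1}}$ with $m_i\leq^L_{\xi_i}m_{i+1}$. Next, (E1)
gives $s_k\preccurlyeq_{\xi_k}s$. So either $\xi_k=\eta$ and
$\tau_{s_k}=\tau_s$, or $\xi_k<\eta$ and
$\A_{\tau_s}\leq_{\xi_k+1}\A_{\tau_{s_k}}$. In both cases there is a state
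$(\tau_s,\bar c)\geq^L_{\xi_k}m_k$; in the second we use \eqref{eq:bf} with
$\bar a$ empty. Lengthen $\bar c$ as $P_0$ requires, and call the resulting
state $\ell$. For each $i\leq k$ we have
\[
\ell_{s_i}\leq^L_\eta m_i\leq^L_{\xi_i}\cdots\leq^L_{\xi_{k-1}}m_k
\leq^L_{\xi_k}\ell ,
\]
so $\ell_{s_i}\leq^L_{\xi_i}\ell$, as needed.

Theorem~\ref{thm:meta} now gives a computable $0$-run
$\ell_s=(\tau_s,\bar a_s)$. For large $i$ the stages $t_i$ form a
$\preccurlyeq_\eta$-chain, so the tuples $\bar a_{t_i}$ increase to a
surjection $g\colon\omega\to\A_\sigma$. Consider an atomic formula whose
G\"odel number and variable indices are below $s$. Since
$\ell_s\leq^L_0\ell_{t_i}$ for large $i$, it holds of $g$ in $\A_\sigma$ if
and only if it holds of $\bar a_s$ in $\A_{\tau_s}$. Hence the pull-back of
the atomic diagram of $\A_\sigma$ along $g$, equality included, is computable.
Keeping the least element of each fiber of $g$, we obtain $\Cc_n$.
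\end{proof}

\section{Approximation of the jumps}\label{se:jumps}

\subsection{The cumulative hierarchy}

An \emph{oracle} will be a partial function $X$ from $(\eta+1)\times\omega$ to
$\{0,1\}$. A computation that makes a query outside the domain of $X$
diverges. Let $J(X)=\{e:\varphi^X_e(e)\!\downarrow\}$. Let $J_t(X)$ be the set
of $e<t$ for which this computation halts within $t$ steps and asks only about
pairs $(\gamma,n)$ with $\code\gamma<t$. Put $J_\infty=J$. The set $J_t(X)$
can only grow when $t$ is increased or $X$ is extended.

For finite or infinite binary strings $X^\gamma$, let
$\bigoplus_{\gamma<\xi}X^\gamma$ be the oracle $(\gamma,n)\mapsto
X^\gamma(n)$, which is defined only when $\gamma<\xi$ and $n<|X^\gamma|$.

\begin{definition}
Let $H^0=\emptyset$. For $0<\xi\leq\eta$ let $H^\xi=J(H^{<\xi})$, where
$H^{<\xi}=\bigoplus_{\gamma<\xi}H^\gamma$.
\end{definition}

The sets $H^\xi$ increase with $\xi$, and are infinite for $\xi>0$. A halting
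computation makes finitely many queries, so
\begin{equation}\label{eq:union}
H^\xi=\bigcup_{\gamma<\xi}H^{\gamma+1}.
\end{equation}

\begin{lemma}\label{le:complete}
Uniformly in $1\leq\alpha\leq\eta+1$ and $\xi\leq\eta$, the oracle
$H^{<\alpha}$ is $\Delta^0_\alpha$-complete and the set $H^\xi$ is
$\Delta^0_{\xi+1}$-complete.
\end{lemma}

\begin{proof}
The domain of $H^{<\xi}$ is computable, uniformly in $\xi$. So this oracle and
the set $\{(\gamma,n):\gamma<\xi,\ n\in H^\gamma\}$ can simulate each other,
and for $\xi>0$ the set $H^\xi$ is uniformly many-one equivalent to the
ordinary Turing jump of the latter. Thus level $0$ is computable, and every
other level is the jump of the join of the earlier ones. This is the usual
recursion for the iterated jump. By effective transfinite recursion,
$H^{<\alpha}\equiv_T0^{(\alpha-1)}$ for finite $\alpha$ and
$H^{<\alpha}\equiv_T0^{(\alpha)}$ for infinite $\alpha$. Finally,
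$H^\xi\equiv_TH^{<\xi+1}$.
\end{proof}

\subsection{The finite approximations}

At level $\xi$, stage $t$ computes a finite set $H^\xi_t$ from its guesses at
the lower levels. It then commits to an initial segment $h^\xi_t$ of that set,
going one bit further than the stages it believes in.

\begin{definition}\label{def:main}
By recursion on $t\in\omega$, and for each $t$ by recursion on $\xi\leq\eta$,
define:
\begin{enumerate}
\item[(i)] $H^\xi_t=J_t\bigl(\bigoplus_{\gamma<\xi}h^\gamma_t\bigr)$ if
$\xi>0$, and $H^0_t=\emptyset$;
\item[(ii)] $s<_\xi t$ if and only if $s<t$ and $h^\gamma_s\ini H^\gamma_t$
for all $\gamma\leq\xi$;
\item[(iii)] $h^\xi_t$ is the shortest binary string $h\ini H^\xi_t$ such that
$|h|>|h^\xi_s|$ for all $s<_\xi t$.
\end{enumerate}
We add a last stage $\infty$, with $H^\xi_\infty=h^\xi_\infty=H^\xi$. Then (i)
holds for $t=\infty$, and we use (ii) to define $s<_\xi\infty$. A stage
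$s\in\omega$ is \emph{$\xi$-true} if $s<_\xi\infty$. We write $s\leq_\xi t$ if
$s<_\xi t$ or $s=t$.
\end{definition}

These relations are nested by (ii), and $\leq_0$ is the usual order because
$H^0_t$ is always empty.

\begin{lemma}\label{le:basic}
Let $s\leq t\leq\infty$.
\begin{enumerate}
\item[(a)] $s\leq_\xi t$ if and only if $h^\gamma_s\ini h^\gamma_t$ for all
$\gamma\leq\xi$. In particular, $\leq_\xi$ is transitive.
\item[(b)] If $s\leq_\gamma t$ for all $\gamma<\xi$, then
$H^\xi_s\subseteq H^\xi_t$.
\item[(c)] If $\gamma\leq\xi$, then $H^\gamma_t\subseteq H^\xi_t$ and
$|h^\xi_t|\leq|h^\gamma_t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<_\xi t$ and $\gamma\leq\xi$, then $h^\gamma_s$ and $h^\gamma_t$ are both
initial segments of $H^\gamma_t$, and the second is longer. This gives one
direction of (a), and the other holds because $h^\gamma_t\ini H^\gamma_t$.
Part (b) follows from (a) and the monotonicity of $J_t(X)$, which also gives
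the inclusion in (c). For the lengths, use induction on $t<\infty$. Every
$s<_\xi t$ has $s<_\gamma t$, so $|h^\xi_s|\leq|h^\gamma_s|<|h^\gamma_t|$. By
(iii), $|h^\xi_t|\leq|h^\gamma_t|$.
\end{proof}

By (a), our relations have the same form as the provisional relations
$\trianglelefteq_\xi$ of \cite[Section 7.2]{Mon14}. With the present guesses
they turn out to be continuous as they stand.

\section{The orderings of belief}\label{se:belief}

\subsection{The belief system}

The first lemma contains ($\clubsuit$). Its proof is the squeezing argument of
\cite[Lemma 6.4]{Mon14}.

\begin{lemma}\label{le:sandwich}
Let $r<s<t\leq\infty$. If $r\leq_\xi t$, and $s\leq_\gamma t$ for all
$\gamma<\xi$, then $r\leq_\xi s$.
\end{lemma}

\begin{proof}
By induction on $\xi$ we have $r\leq_\gamma s$ for all $\gamma<\xi$. So
$H^\xi_r\subseteq H^\xi_s\subseteq H^\xi_t$ by Lemma~\ref{le:basic}(b). The
string $h^\xi_r$ is an initial segment of the two outer sets, and therefore of
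the middle one.
\end{proof}

\begin{lemma}\label{le:finite}
On finite stages, the relations $\leq_\xi$ are continuous, and the objects of
Definition~\ref{def:main} are uniformly computable.
\end{lemma}

\begin{proof}
Let $s<t<\infty$, and consider the finite set
\[
F_t=\{\beta+1:\beta<\eta,\ \code\beta<t\}.
\]
We claim that in (ii) it is enough to check those $\gamma\leq\xi$ that lie in
$F_t$. The condition at $\gamma=0$ always holds. Given $\gamma>0$, let
$\delta$ be the largest member of $F_t$ with $\delta\leq\gamma$; there is one
because $\code0=0$. No ordinal in $[\delta,\gamma)$ has code below $t$, so
$H^\gamma_s=H^\delta_s$ and $H^\gamma_t=H^\delta_t$. By
Lemma~\ref{le:basic}(c) we then have $h^\gamma_s\ini h^\delta_s$. Thus the
condition at $\delta$ implies the condition at $\gamma$, proving the claim.

Continuity follows because $F_t$ contains no limit ordinals. The claim also
shows that the objects at $(t,\xi)$ are computed by finitely many recursive
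calls to lexicographically smaller pairs. This order is well-founded, so the
computation terminates.
\end{proof}

\subsection{$\xi$-true stages}

By Lemma~\ref{le:sandwich} with $t=\infty$, the $\xi$-true stages form a
$\leq_\xi$-chain. For each $\gamma\leq\xi$, the strings $h^\gamma_t$ along
this chain are initial segments of $H^\gamma$ of strictly increasing length.
So if the chain is infinite, their union is $H^\gamma$.

\begin{lemma}\label{le:true}
For every $\xi\leq\eta$ there are infinitely many $\xi$-true stages.
\end{lemma}

\begin{proof}
Every stage is $0$-true. Let $\xi>0$, and assume the lemma below $\xi$. For
$e\in H^\xi$, let $\gamma_e$ be least such that $e\in H^{\gamma_e+1}$. By
\eqref{eq:union}, $\gamma_e<\xi$. So the guesses along the $\gamma_e$-true
stages converge to the oracle $H^{<\gamma_e+1}$, and there is a least
$\gamma_e$-true stage $u_e$ with $e\in H^{\gamma_e+1}_{u_e}$. By
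Lemma~\ref{le:basic}(b),
\begin{equation}\label{eq:entry}
e\in H^{\gamma_e+1}_s\iff s\geq u_e
\qquad\text{for every $\gamma_e$-true stage $s$.}
\end{equation}

Fix $n$. Since $H^\xi$ is infinite and $u_e>e$, there is a least $e\in H^\xi$
with $u_e>n$. Put $t=u_e$. Then $u_d\leq t$ for every $d\leq e$ in $H^\xi$.
We show that $t$ is $\xi$-true.

First, the guesses of $t$ above level $\gamma_e$ are short. If
$s<_{\gamma_e+1}t$, then $s$ is $\gamma_e$-true by transitivity. By
\eqref{eq:entry}, the sets $H^{\gamma_e+1}_s$ and $H^{\gamma_e+1}_t$ differ at
$e$. The string $h^{\gamma_e+1}_s$ is an initial segment of both, so its
length is at most $e$. Hence, by (iii) and Lemma~\ref{le:basic}(c),
\begin{equation}\label{eq:short}
|h^\delta_t|\leq e+1\qquad\text{for all }\delta>\gamma_e .
\end{equation}

Now we prove by induction on $\delta\leq\xi$ that $t$ is $\delta$-true. We
know this for $\delta\leq\gamma_e$, so let $\delta>\gamma_e$. The induction
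hypothesis and Lemma~\ref{le:basic}(b) give $H^\delta_t\subseteq H^\delta$.
Conversely, let $d\leq e$ belong to $H^\delta$. Then $\gamma_d<\delta$ by
\eqref{eq:union}, so $t$ is $\gamma_d$-true. As $t\geq u_d$, \eqref{eq:entry}
gives $d\in H^{\gamma_d+1}_t\subseteq H^\delta_t$. Thus $H^\delta_t$ and
$H^\delta$ agree on $\{0,\dots,e\}$, and $h^\delta_t\ini H^\delta$ by
\eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stages}]
Restrict the relations $\leq_\xi$ to $\omega$, and let $\nabla^{\xi+1}=H^\xi$
and $\nabla^{\xi+1}_s=h^\xi_s$. Completeness is Lemma~\ref{le:complete}. We
noted (B0) and (B3) after Definition~\ref{def:main}.
Lemma~\ref{le:basic}(a) gives (B2) and (B5), Lemma~\ref{le:sandwich} gives
($\clubsuit$), and Lemma~\ref{le:finite} gives (B1) and (B4). By
Lemma~\ref{le:true}, the $\eta$-true stages witness (B6).
\end{proof}

\subsection{Recoding the approximations}\label{se:recode}

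The proofs of Theorems~\ref{thm:stages}, \ref{thm:meta} and~\ref{thm:app} are
now complete. For arguments that rely on the remaining properties listed in
\cite[Section 2.1]{Mon14}, we show that these hold after a change of strings.
The relations stay the same.

\begin{proposition}
There are uniformly $\Delta^0_\alpha$-complete functions $\nabla^\alpha$ and a
computable family of strings $\nabla^\alpha_s$, for $1\leq\alpha\leq\eta+1$,
which satisfy {\rm(B5)}, {\rm(B6)} and the following.
\begin{itemize}
\item[(N1)] $\nabla^\alpha$ is the union of the $\nabla^\alpha_s$ over the
$\eta$-true stages $s$.
\item[(N2)] For each $s$, all but finitely many $\nabla^\alpha_s$ are empty.
\item[(N3)] If $\nabla^\alpha_s$ is nonempty and
$\nabla^\alpha_s\ini\nabla^\alpha_t$, then
$\nabla^\beta_s\ini\nabla^\beta_t$ for $1\leq\beta\leq\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\alpha[r]$ be the largest ordinal below $\alpha$ with code at most $r$.
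It is non-decreasing in $\alpha$ and in $r$. For $t\leq\infty$, let
$\nabla^\alpha_t$ list in increasing order the $r\in\omega$ with
$r\geq\code\alpha$ and $r\leq_{\alpha[r]}t$. Put
$\nabla^\alpha=\nabla^\alpha_\infty$. The string $\nabla^\alpha_s$ is empty if
$s<\code\alpha$, which gives (N2), and otherwise it ends with $s$.
Transitivity and Lemma~\ref{le:sandwich} show that
\[
s\leq_{\alpha[s]}t\ \Longrightarrow\ \nabla^\alpha_s\ini\nabla^\alpha_t
\qquad(s\in\omega,\ t\leq\infty).
\]
This gives (B5) and, with Lemma~\ref{le:true}, also (B6) and (N1). Under the
hypothesis of (N3), $s$ occurs in $\nabla^\alpha_t$. So $s\leq_{\alpha[s]}t$,
hence $s\leq_{\beta[s]}t$, and the same implication applies to $\beta$.

It remains to see that $\nabla^\alpha\equiv_TH^{<\alpha}$ uniformly. For
$\gamma<\alpha$, every entry $r\geq\code\gamma$ of $\nabla^\alpha$ is
$\gamma$-true, so $H^\gamma$ is the union of the corresponding strings
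$h^\gamma_r$. Conversely, $H^\beta$ decides whether $r$ is $\beta$-true,
uniformly in $\beta$ and $r$. It checks $h^\beta_r\ini H^\beta$ directly, and
the conditions at the lower levels form a $\Pi^0_1$ statement about
$H^{<\beta}$. Taking $\beta=\alpha[r]$, we compute $\nabla^\alpha$ from
$H^{<\alpha}$.
\end{proof}

\end{document}
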